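\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\FF}{\mathcal F}
\newcommand{\UU}{\mathcal U}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAprime}{Theorem A$'$}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{ily}{Ilyashenko's Theorem}
\newtheorem*{ny}{Theorems of Yamaguchi and Nishino}

\title[Real analytic boundaries of Fatou--Bieberbach domains]
{Entire curves and real analytic boundaries of Fatou--Bieberbach domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\C^2$ be a Runge Fatou--Bieberbach domain with smooth
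boundary, so that $\partial\Omega$ is foliated by Riemann surfaces. It has been
open since Stens{\o}nes constructed such domains whether $\partial\Omega$ can be
real analytic. We prove that if the leaves are entire curves, then
$\partial\Omega$ is nowhere real analytic. In fact, analyticity fails at every
point where the entire leaves have positive transverse capacity, with no
assumption on the topology of the boundary or on the holonomy of its foliation.
We then exhibit a domain with $C^\infty$ boundary to which the theorem applies.
The problem remains open for non-Runge domains and for boundaries whose leaves
are hyperbolic outside a set of capacity zero.
\end{abstract}

\maketitle

\section{Introduction.}

Let $\Omega\subset\C^2$ be a Fatou--Bieberbach domain, that is, a proper
subdomain biholomorphic to $\C^2$. Suppose that its boundary $M$ is smooth: a
$C^\infty$ real hypersurface with $\Omega$ on one side. Such domains were first
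constructed by Stens{\o}nes \cite{S}. The hypersurface $M$ is necessarily
Levi-flat, so it is foliated by Riemann surfaces. Whether $M$ can be real
analytic is an open problem; see \cite[\S4]{FK}.

We call a leaf \emph{entire} if its universal cover is $\C$, or equivalently, if
it receives a nonconstant holomorphic map from $\C$. The entire leaves have
\emph{positive capacity at} $p\in M$ if, for some complex line $\Sigma$
transverse to the leaf at $p$, their union meets every neighborhood of $p$ in
$\Sigma$ in a nonpolar set. This holds at every point if almost every leaf is
entire. A pseudoconvex domain $\Omega$ is \emph{Runge} if it contains the
polynomial hull $\widehat K$ of each compact $K\subset\Omega$. Our main result is
the following.

\begin{thmA}
Let $\Omega\subset\C^2$ be a Runge Fatou--Bieberbach domain with smooth boundary
$M$. Then $M$ is not real analytic near any point at which the entire leaves have
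positive capacity. In particular, if almost every leaf is entire, then $M$ is
nowhere real analytic.
\end{thmA}

Only one property of $\C^2$ enters the proof, and we will obtain Theorem A from a
statement about polynomial hulls.

\begin{thmAprime}
Let $\Omega\subsetneq\C^2$ be a pseudoconvex domain with smooth boundary $M$, any
two points of which lie in the image of a holomorphic map $\C\to\Omega$. Then $M$
is Levi-flat. If $M$ is real analytic near a point $p$ at which the entire leaves
have positive capacity, then there is a compact set $K\subset\Omega$ such that
$\widehat K$ contains a neighborhood of $p$ in $\C^2$.
\end{thmAprime}

Theorem A follows at once, as does its analog for pseudoconvex Runge domains that
are Oka.

Theorem A does not settle the problem in full. It shows that a Fatou--Bieberbach
domain in $\C^2$ with real analytic boundary would either fail to be Runge or
have only a polar set of entire leaves. The Runge hypothesis holds for attracting
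basins \cite{RR} and for domains built by the push-out method from automorphisms
of $\C^2$, including those of \cite{S,G}. Non-Runge examples were found later by
Wold \cite{W}. We do not know whether the hypothesis on the leaves is automatic.

The closest earlier results concern a single polynomial automorphism. Its
attracting basins are bounded by the forward Julia set. Forn\ae ss and Sibony
\cite{FS} showed that this set is generically neither smooth nor semianalytic,
Bedford and Kim \cite{BK1,BK2} removed the genericity assumption, and Cantat and
Dujardin \cite{CD} proved that its slices are never smooth curves. Those
arguments rest on the dynamics of the automorphism. In Theorem A, no map acts on
the boundary.

Entire leaves alone are no obstacle to analyticity. If $G^+$ is the Green
function of a H\'enon map and $c>0$, then $\{G^+<c\}$ is a Runge domain and an
increasing union of biholomorphic images of balls \cite{F}, and its boundary is
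real analytic and foliated by copies of $\C$ \cite{HO}. Nor can ``real analytic''
be replaced by ``$C^\infty$'' in Theorem A. We check this on a family of basins
studied by Forn\ae ss \cite{F}.

\begin{thmB}
For $n\ge0$, let $a_n=2^{-(n+4)^2}$ and $F_n(z,w)=(z^2+a_nw,\,a_nz)$. Then
\[
\Omega=\{x\in\C^2: F_n\circ\cdots\circ F_0(x)\to0\}
\]
is a Runge Fatou--Bieberbach domain whose boundary is $C^\infty$, has only entire
leaves, and is nowhere real analytic.
\end{thmB}

The proof of Theorem A$'$, given in \S\ref{SEC:PROOF}, has three steps. We first
complexify the leaves, obtaining entire curves $L_t$, $t\in\D$, which lie in
$\Omega$, in $M$, or outside $\overline\Omega$ according to the sign of $\Im t$.
Next we run Brownian motion on entire curves in $\Omega$ to show that nearly
every $L_{t'}\subset\Omega$ coincides with some $L_t$ having $|t|<1/2$. Schwarz
reflection transfers these coincidences to the other side of $M$. Finally, they
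allow us to bound a polynomial near $p$ by its values in $\Omega$. Section
\ref{SEC:EXAMPLES} contains the proof of Theorem B and an application to basins
of holomorphic automorphisms.

\section{Proof of Theorem A$'$.}\label{SEC:PROOF}

Write $\D_r=\{|t|<r\}$, $\D=\D_1$, and $I=(-1,1)$. A disc $\Delta$ is
\emph{symmetric} if its center is real, and then
$\Delta^\pm=\Delta\cap\{\pm\Im t>0\}$. We use \cite{R} for potential theory in
the plane.

A plurisubharmonic function on $\Omega$ that is bounded above is constant on each
entire curve, hence constant. At a strictly pseudoconvex boundary point there
would be a local plurisubharmonic peak function, and its maximum with a suitable
constant would extend to a bounded nonconstant plurisubharmonic function on
$\Omega$. So $M$ is Levi-flat, and $\C^2\setminus M$ is pseudoconvex.

From now on, $p$ is as in Theorem A$'$.

\subsection{Complexifying the leaves.}

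The slope $m=dz/dw$ of the leaves is a $\mathbb P^1$-valued CR function on $M$.
Where $M$ is real analytic, so is $m$, and it therefore extends holomorphically
to a neighborhood. The next lemma adapts an argument used for stable manifolds by
Kaschner and Roeder \cite[\S4]{KR}.

\begin{lemma}\label{LEM:SPREAD}
The open set of points near which $M$ is real analytic is a union of leaves.
\end{lemma}

\begin{proof}
Take a foliation chart in which the plaques are graphs $z=h(s,w)$, with $s\in I$
and $w\in\D$, where $h$ is smooth, bounded, and holomorphic in $w$. Suppose $M$
is real analytic near a point of the plaque $s=0$. After an automorphism of $\D$,
this point has $w=0$. Reparameterize $s$ near $0$ so that $s\mapsto h(s,0)$ is a
regular real analytic arc. Since $\partial_wh=m(h,w)$, the function $h$ extends
holomorphically to a neighborhood of $\{|s|\le\delta,|w|\le\delta\}$ for some
$0<\delta<1$.

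Write $h=\sum c_j(s)w^j$. Then $|c_j|\le C\delta^{-j}$ on $\overline\D_\delta$ and
$|c_j|\le C$ on $[-\delta,\delta]$. The two constants theorem gives
$|c_j(s)|\le C\delta^{-j\kappa(s)}$, where $\kappa(s)\to0$ as $s\to0$. Hence $h$
is holomorphic near $\{0\}\times\D$. Distinct plaques are disjoint, so
$\partial_sh(0,\cdot)$ is a limit of zero-free difference quotients. It is
nonzero at $w=0$, so it is zero-free by Hurwitz's theorem. Thus
$(s,w)\mapsto(h(s,w),w)$ is locally biholomorphic along the plaque and takes
$\{\Im s=0\}$ to $M$.
\end{proof}

We will use two results on the uniformization of leaves; see \cite{B} for an
exposition.

\begin{ily}[\cite{I}]
Let $\FF$ be a holomorphic foliation with isolated singularities on a Stein
surface $Z$, and let $\sigma\colon\D\to Z$ be an embedded disc transverse to
$\FF$. There are a Stein surface $\UU$, a holomorphic submersion $\UU\to\D$ with
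a holomorphic section $s$, and a local biholomorphism $\Pi\colon\UU\to Z$ with
$\Pi\circ s=\sigma$, such that $\Pi$ restricts on the fiber over $t$ to the
universal covering of the leaf through $\sigma(t)$.
\end{ily}

\begin{ny}[\cite{Y,N}]
Let $\UU\to\D$ be a surjective holomorphic submersion from a Stein surface, with
connected and simply connected fibers. If the fiber is biholomorphic to $\C$ over
a nonpolar set, then every fiber is, and $\UU$ is biholomorphic over $\D$ to
$\D\times\C$.
\end{ny}

\begin{proposition}\label{PROP:FAMILY}
There is a local biholomorphism $\varphi\colon\D\times\C\to\C^2$ with
$\varphi(0,0)=p$ such that
\begin{itemize}
\item[(i)] for $t\in I$, the map $\varphi(t,\cdot)$ is the universal covering of
a leaf of $M$;
\item[(ii)] $\varphi^{-1}(M)=I\times\C$ and $\varphi^{-1}(\Omega)=\D^+\times\C$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $M_0$ be the component containing $p$ of the set in Lemma \ref{LEM:SPREAD}.
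Choose linear coordinates with $m(p)\ne\infty$. Then $m$ extends to a meromorphic
function on a connected neighborhood $U$ of $M_0$. Let $\pi\colon Z\to\C^2$ be
the envelope of holomorphy of $U$. It is a Stein Riemann domain containing $U$,
and $m$ extends meromorphically to it \cite[\S3.6]{JP}. The equation $dz=m\,dw$
defines a holomorphic foliation $\FF$ on $Z$, singular only at the indeterminacy
points of $m$.

Each leaf of $M_0$ is an open subset of a leaf of $\FF$. It is complete for the
Euclidean metric, since it is a leaf of the closed hypersurface $M$. It is
therefore the whole leaf of $\FF$.

Let $\Sigma$ be the line in the definition of positive capacity. Near $p$, the
set $M\cap\Sigma$ is a real analytic arc. So there is a small embedded disc
$\sigma\colon\D\to\Sigma\cap U$, transverse to $\FF$, with $\sigma(0)=p$,
$\sigma(I)\subset M_0$, $\sigma^{-1}(M)=I$, and $\sigma^{-1}(\Omega)=\D^+$. The
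two results above identify $\UU$ with $\D\times\C$, and we may take the section
to be $\D\times\{0\}$. Then $\varphi=\pi\circ\Pi$ satisfies (i).

For $t\in\D^+$, let $\rho(t)\in(0,\infty]$ be the largest radius such that
$\varphi(\{t\}\times\D_{\rho(t)})$ avoids $M$. Since
$\varphi^{-1}(\C^2\setminus M)$ is pseudoconvex, $-\log\rho$ is subharmonic on
$\D^+$ or identically $-\infty$. The set $\varphi^{-1}(M)$ is a smooth
hypersurface containing $I\times\C$, so the two agree near each point of
$I\times\C$. Hence $\rho(t)\to\infty$ as $t$ tends to any point of $I$, and the
two constants theorem forces $\rho\equiv\infty$. The same holds on $\D^-$. Thus
the connected sets $\varphi(\D^\pm\times\C)$ avoid $M$. They contain
$\sigma(\D^\pm)$, which gives (ii).
\end{proof}

We write $L_t=\varphi(\{t\}\times\C)$. The map $\varphi$ need not be injective,
and the curves $L_t$ need not be closed.

\subsection{Brownian motion.}

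Let $S$ be a connected Riemann surface carrying a nonconstant bounded holomorphic
function. Brownian motion $B_\tau$ on $S$, for any conformal metric, is
transient: almost surely it leaves every compact set as $\tau$ approaches its
lifetime. All limits below are taken at the lifetime. If $g\colon S\to\C$ is
holomorphic, then by L\'evy's theorem $g(B_\tau)$ is, after a change of time, a
planar Brownian motion run for a finite or infinite time; see \cite{D}. In
particular, almost surely $g(B_\tau)$ does not tend to $\infty$, and it converges
if $g$ is bounded.

The following is a probabilistic form of Tsuji's theorem on implicit functions
\cite{T}. The use of Brownian paths for this purpose appears in \cite{E}.

\begin{lemma}\label{LEM:BM}
Let $Y$ be a complex manifold, let $S$ as above be a closed submanifold of
$Y\times\C$, and let $y\colon S\to Y$ be the projection. Almost surely,
$y(B_\tau)$ has no limit in $Y$.
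\end{lemma}

\begin{proof}
Since $S$ is closed, $B_\tau$ leaves every compact subset of $Y\times\C$. If
$y(B_\tau)$ converges, then the $\C$-coordinate of $B_\tau$ tends to $\infty$,
which has probability zero.
\end{proof}

For a symmetric disc $\Delta$ and $t\in\Delta^+$, let $\omega_\Delta(t)$ be the
harmonic measure at $t$ of the semicircle in $\partial\Delta^+$. Then
$0<\omega_\Delta<1$, and $\omega_\Delta(t)\to0$ as $t$ tends to the center of
$\Delta$. If $g\colon S\to\Delta^+$ is holomorphic, L\'evy's theorem gives
\begin{equation}\label{EQN:EXIT}
\operatorname{Prob}\bigl(\lim g(B_\tau)\in\partial\Delta\bigr)
\le\omega_\Delta(g(B_0)).
\end{equation}

\begin{lemma}\label{LEM:MEET}
Let $0<\epsilon<1$ and let $Q\subset\D^+$ be compact and nonpolar. There are
$t\in\D_\epsilon^+$, $t'\in Q$, $\zeta\in\C$, and $\xi\in\mathbb Q+i\mathbb Q$
with $\varphi(t,\zeta)=\varphi(t',\xi)$.
\end{lemma}

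\begin{proof}
Choose $t_1\in Q$ so that $Q$ is nonpolar in every neighborhood of $t_1$. Choose
$t_0\in\D_\epsilon^+\setminus Q$ with $\omega_{\D_\epsilon}(t_0)<1/2$. By
hypothesis there is a holomorphic map $e\colon\C\to\Omega$ with
$e(0)=\varphi(t_0,0)$ and $e(1)=\varphi(t_1,0)$. Near $\eta=1$ we can write
$e(\eta)=\varphi(\alpha(\eta),\beta(\eta))$ with $\alpha,\beta$ holomorphic and
$\alpha(1)=t_1$. For small $\delta>0$, the compact set
\[
A=\{\eta:|\eta-1|\le\delta,\ \alpha(\eta)\in Q\}
\]
is nonpolar, whether or not $\alpha$ is constant. By recurrence, we can fix $R$
so large that planar Brownian motion from $0$ hits $A$ before leaving $\D_R$ with
probability greater than $1/2$.

Let $S$ be the component containing $(t_0,0,0)$ of
\[
\{(t,\eta,\zeta)\in\D_\epsilon\times\D_R\times\C:\varphi(t,\zeta)=e(\eta)\}.
\]
As $\varphi$ is a local biholomorphism, $S$ is a closed submanifold on which
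$\eta$ is a local coordinate. By Proposition \ref{PROP:FAMILY}(ii), $\Im t>0$ on
$S$. Run Brownian motion on $S$ from $(t_0,0,0)$ for the metric $|d\eta|$. By
Lemma \ref{LEM:BM}, $(t,\eta)$ converges almost surely to a point of
$\partial(\D_\epsilon\times\D_R)$. By \eqref{EQN:EXIT}, the limit of $t$ lies on
$\partial\D_\epsilon$ with probability less than $1/2$. So with probability
greater than $1/2$, the planar Brownian motion $\eta(B_\tau)$ runs until it
reaches $\partial\D_R$.

It follows that $S$ has a point with $\eta\in A$. At that point,
$\varphi(t,\zeta)=\varphi(t',\xi)$ with $t'=\alpha(\eta)\in Q$ and
$\xi=\beta(\eta)$. Since $\varphi(\D_\epsilon^+\times\C)$ is open, we may perturb
$\xi$ into $\mathbb Q+i\mathbb Q$, keeping $t'$ fixed.
\end{proof}

\subsection{Reflection across the boundary.}

For symmetric discs $\Delta,\Delta'\subset\D$ and $\xi\in\C$, put
\[
\Gamma(\Delta,\Delta',\xi)=\{(t,t',\zeta)\in\Delta\times\Delta'\times\C:
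\varphi(t,\zeta)=\varphi(t',\xi)\}.
\]
This is a closed one-dimensional submanifold on which $t'$ is a local coordinate.
By Proposition \ref{PROP:FAMILY}(ii), at each of its points $\Im t$ and $\Im t'$
are both positive, both negative, or both zero. In the last case we call the
point \emph{real}. A connected component is \emph{real} if it contains a real
point; it then contains an arc of real points.

\begin{lemma}\label{LEM:REFLECT}
Let $S$ be a component of $\Gamma(\Delta,\Delta',\xi)$.
\begin{itemize}
\item[(i)] If $S$ has a point with $\Im t>0$ and
$\omega_\Delta(t)+\omega_{\Delta'}(t')<1$, then $S$ is real.
\item[(ii)] If $S$ is real, then $L_t=L_{t'}$ for every $(t,t',\zeta)\in S$.
\item[(iii)] If $S$ is real, there is a polar set $N_S\subset\C$ such that,
whenever $(t,t',\zeta)\in S$ and $t'\notin N_S$, we have
$(\overline t,\overline{t'},\tilde\zeta)\in S$ for some $\tilde\zeta\in\C$.
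\end{itemize}
\end{lemma}

\begin{proof}
(i) If $S$ is not real, then $\Im t$ and $\Im t'$ are positive on all of $S$.
Start Brownian motion at the given point. By Lemma \ref{LEM:BM}, almost surely
$t$ tends to $\partial\Delta$ or $t'$ tends to $\partial\Delta'$. By
\eqref{EQN:EXIT}, the probabilities of these two events add up to less than $1$,
a contradiction.

(ii) For $x=(t,t',\zeta)\in S$, there are unique holomorphic germs $T_x,Z_x$ at
$u=0$ with $T_x(0)=t$, $Z_x(0)=\zeta$, and
\[
\varphi(T_x(u),Z_x(u))=\varphi(t',\xi+u).
\]
Their Taylor coefficients are holomorphic functions of $x$. If $x$ is real, then
$\varphi(t,\cdot)$ and $\varphi(t',\cdot)$ are universal coverings of the same
leaf, so they differ by an automorphism of $\C$. Hence $T_x$ is constant and
$Z_x$ is affine. By the identity theorem, this remains true for all $x\in S$.
Thus $\varphi(t,\zeta+a(x)u)=\varphi(t',\xi+u)$ for small $u$, and so for all
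$u\in\C$. Here $a(x)\ne0$, because $\varphi(t',\cdot)$ is nonconstant.

(iii) Let $S^*$ be $S$ with the conjugate complex structure, so that
$\overline t$ and $\overline{t'}$ are holomorphic on $S^*$. Fix a real point
$x_0\in S$, and let $W$ be the component containing $(x_0,x_0)$ of
\[
\{(x,y)\in S\times S^*:t'(x)=\overline{t'(y)}\}.
\]
Then $W$ is a Riemann surface and $y\colon W\to S^*$ is a local biholomorphism.
Near $x_0$ we have $t=g(t')$, where $g$ is holomorphic and real on the real axis.
Hence $t(x)=\overline{t(y)}$ near $(x_0,x_0)$, and therefore on all of $W$. So on
$W$,
\[
x=\bigl(\overline{t(y)},\,\overline{t'(y)},\,\zeta(x)\bigr).
\]
Since $S$ is closed in $\Delta\times\Delta'\times\C$, this shows that
$(x,y)\mapsto(y,\zeta(x))$ embeds $W$ as a closed submanifold of $S^*\times\C$.

Give $W$ and $S^*$ the metric $|dt'|$. Brownian motion on $W$ projects to an
initial part of a Brownian motion on $S^*$. By Lemma \ref{LEM:BM}, almost surely
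this part has no limit in $S^*$, so it is the whole path. Thus Brownian motion on
$S^*$ from $x_0$ almost surely misses the closed set $S^*\setminus y(W)$, which
is therefore polar. Take $N_S$ to be its image under $t'$.
\end{proof}

\begin{proposition}\label{PROP:CIRCLE}
Let $\Delta=\D_{1/2}$. There is $r\in(1/2,1)$ such that
$L_{t'}\subset\varphi(\Delta\times\C)$ whenever $|t'|=r$.
\end{proposition}

\begin{proof}
Let $V\subset\D$ be the union of the open sets $t'(S)$, where $S$ runs over the
countably many real components of the curves $\Gamma(\Delta,\D,\xi)$ with
$\xi\in\mathbb Q+i\mathbb Q$. By Lemma \ref{LEM:REFLECT}(ii), it suffices to find
a circle $\partial\D_r\subset V$ with $r>1/2$.

Let $\Delta'\subset\D$ be a symmetric disc and let $Q\subset(\Delta')^+$ be
compact and nonpolar. Choose $\epsilon<1/2$ so small that
\[
\sup_{\D_\epsilon^+}\omega_\Delta+\max_Q\omega_{\Delta'}<1.
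\]
By Lemmas \ref{LEM:MEET} and \ref{LEM:REFLECT}(i), for some
$\xi\in\mathbb Q+i\mathbb Q$ there is a real component of
$\Gamma(\Delta,\Delta',\xi)$ having a point with $t'\in Q$. It is contained in a
real component of $\Gamma(\Delta,\D,\xi)$. Hence $V$ meets both $Q$ and
$\Delta'\cap\R$.

Varying $\Delta'$, we see that the open set $V\cap I$ is dense in $I$. Taking
$\Delta'=\D$, we see that the relatively closed set $\D^+\setminus V$ has no
nonpolar compact subset, so it is polar. By Lemma \ref{LEM:REFLECT}(iii), if
$t'\in V$ lies outside the polar set $\bigcup_SN_S$, then $\overline{t'}\in V$.
So $\D^-\setminus V$ is polar too.

Polar sets have zero length, so $\partial\D_r\setminus\R\subset V$ for almost
every $r\in(1/2,1)$. The set of $r\in(1/2,1)$ with both $r$ and $-r$ in $V$ is
open and dense, so it has positive measure. Any $r$ with both properties will do.
\end{proof}

\subsection{The polynomial hull.}

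Fix $r$ as in Proposition \ref{PROP:CIRCLE}. Since $\varphi$ is open, compactness
gives $R_0\geq1$ with
\begin{equation}\label{EQN:RETURN}
\varphi(\partial\D_r\times\overline\D)\subset\varphi(\Delta\times\D_{R_0}).
\end{equation}
Fix a closed disc $A\subset\Delta^+$. The harmonic measure of $\partial A$ in
$\D_r\setminus A$, extended by $1$ on $A$, is at least some $\theta\in(0,1)$ on
$\Delta$. Define $R$ by $R^\theta=2R_0$, and let
\[
K=\varphi(A\times\overline\D_R).
\]
This is a compact subset of $\Omega$.

Let $P$ be a polynomial with $|P|\le1$ on $K$. Write
$P\circ\varphi=\sum_jc_j(t)\zeta^j$, and let $\mu$ be the maximum of
$|P\circ\varphi|$ on $\overline\D_r\times\overline\D$. Suppose $\mu>1$. Cauchy's
inequalities give $|c_j|\le\mu$ on $\overline\D_r$ and $|c_j|\le R^{-j}$ on $A$.
By the two constants theorem,
\[
|c_j|\le\mu^{1-\theta}R^{-j\theta}=\mu^{1-\theta}(2R_0)^{-j}
\quad\text{on }\Delta.
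\]
Thus $|P\circ\varphi|\le2\mu^{1-\theta}$ on $\Delta\times\D_{R_0}$. The maximum
$\mu$ is attained on $\partial\D_r\times\overline\D$, so \eqref{EQN:RETURN} gives
$\mu\le2\mu^{1-\theta}$. The same argument applies to $P^n$ and yields
$\mu^{n\theta}\le2$ for every $n$, which is impossible.

Therefore $\mu\le1$, and $\widehat K$ contains $\varphi(\D_r\times\D)$, a
neighborhood of $p$. This proves Theorem A$'$. \qed

\section{Examples illustrating Theorem A.}\label{SEC:EXAMPLES}

\subsection{A non-autonomous basin.}

Let $a_n$, $F_n$, and $\Omega$ be as in Theorem B. We use the maximum norm. Put
$\Phi_n=F_{n-1}\circ\cdots\circ F_0$, with $\Phi_0=\mathrm{id}$, and write
$x_n=(z_n,w_n)=\Phi_n(x)$. The first lemma is a case of a result in \cite{F}. We
include its short proof.

\begin{lemma}\label{LEM:FB}
$\Omega$ is a Runge domain biholomorphic to $\C^2$.
\end{lemma}

\begin{proof}
Let $A_n(z,w)=a_n(w,z)$, so that $|F_n(x)-A_nx|\le|x|^2$. Put
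$\epsilon_n=|x_n|/a_n$ and $\Omega_n=\{\epsilon_n<1/8\}$. Since
$a_n^2/a_{n+1}\le2^{-7}$, we have
$\epsilon_{n+1}\le2^{-7}\epsilon_n(1+\epsilon_n)$. Hence
$\overline\Omega_n\subset\Omega_{n+1}\subset\Omega$, and
$\sum_{j\ge n}\epsilon_j\le1/4$ on $\overline\Omega_n$, with uniform convergence.
If some $x\in\Omega$ lay in no $\Omega_n$, then $|x_{n+1}|\le9|x_n|^2$ for all
$n$. So $|x_n|$ would decay doubly exponentially, contradicting
$|x_n|\ge a_n/8$. Thus $\Omega=\bigcup\Omega_n$. Each $\overline\Omega_n$ is the
image of a closed bidisc under a polynomial automorphism, so $\Omega$ is Runge.

The automorphisms $f_n=(A_{n-1}\cdots A_0)^{-1}\circ\Phi_n$ have Jacobian $1$ and
satisfy $|f_{n+1}-f_n|\le\epsilon_n|f_n|$. They therefore converge on $\Omega$ to
an injective holomorphic map $f$, with
$|f-f_n|\le(e^{1/4}-1)|f_n|\le|f_n|/2$ on $\overline\Omega_n$. Now
$f_n(\Omega_n)$ is the bidisc of radius $\rho_n=a_n/(8a_0\cdots a_{n-1})$, and
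$\rho_n\to\infty$. By Rouch\'e's theorem, $f(\Omega_n)$ contains the bidisc of
radius $\rho_n/2$. So $f(\Omega)=\C^2$.
\end{proof}

We describe the boundary by means of a telescoping product of B\"ottcher type, as
in \cite{HO,KR}.

\begin{proof}[Proof of Theorem B]
The open set $V=\{|z|>\max(2,|w|)\}$ is mapped into itself by each $F_n$, and
orbits in $V$ tend to infinity. Let $E=\bigcup\Phi_n^{-1}(V)$ and
$\Lambda=\C^2\setminus(\Omega\cup E)$. In particular, $\Omega\ne\C^2$. If
$x_n\notin V$, then $|w_{n+1}|\le a_n\max(2,|w_n|)$. So any bounded set is mapped
into $V\cup\{|w|<1\}$ by $\Phi_N$ for large $N$, and it suffices to describe
\[
\Lambda_N=\Phi_N(\Lambda)\cap\{|w|<1\}.
\]

An orbit that reaches $\{|z|\le1/2,\,|w|<1\}$ tends to $0$. Hence the orbit of a
point of $\Lambda_N$ satisfies $1/2<|z_n|\le2$ and $|w_n|<1$ for all $n\ge N$.
For such an orbit, put
\[
\ell_n=\log\Bigl(1-\frac{a_nw_n}{z_{n+1}}\Bigr),\qquad
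u_n=\sum_{j\ge n}2^{n-j-1}\ell_j .
\]
Then $|u_n|\le4a_0$ and $2u_n=u_{n+1}+\ell_n$. Since $z_n^2=z_{n+1}e^{\ell_n}$,
we get $(z_ne^{-u_n})^2=z_{n+1}e^{-u_{n+1}}$. These numbers are bounded away from
$0$ and $\infty$, so they have modulus one. Thus, for some $\vartheta\in\R$ and
$w\in\D$,
\begin{equation}\label{EQN:ORBIT}
z_n=\exp(2^{n-N}i\vartheta+u_n),\qquad w_N=w,\qquad w_{n+1}=a_nz_n,
\end{equation}
and $u=(u_n)_{n\ge N}$ is a fixed point of the map
\[
T_{\vartheta,w}(u)_n=\frac{u_{n+1}}2+
\frac12\log\Bigl(1-\frac{a_nw_n}{z_{n+1}}\Bigr),
\]
in which $z_n,w_n$ are given by \eqref{EQN:ORBIT}. Conversely, any fixed point
with $\|u\|_\infty\le1/2$ defines the orbit of a point of $\Lambda_N$.

On the ball $\|u\|_\infty\le1/2$ we have $|a_nw_n/z_{n+1}|\le2a_n$. So
$T_{\vartheta,w}$ maps this ball into its interior, with Lipschitz constant at
most $3/4$. It is holomorphic in $(u,w)$. It depends on $\vartheta$ only through
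a sequence of exponentials whose $n$th term has modulus at most $a_n$ and
frequency at most $2^{n-N+1}$. Since $a_n2^{kn}\to0$ for every $k$, this sequence
is a $C^\infty$ curve in $\ell^\infty$. Moreover,
$\|\partial_\vartheta T\|_\infty\le4a_0$. By the implicit function theorem, the
unique fixed point $u(\vartheta,w)$ is $C^\infty$, holomorphic in $w$, and
$2\pi$-periodic in $\vartheta$, with $\|\partial_\vartheta u\|_\infty\le16a_0<1$.

Consequently $\Lambda_N$ is a smooth hypersurface, on which $|z|$ is a function
of $(\arg z,w)$. It is foliated by the discs
\[
D_{N,\vartheta}=\{(\exp(i\vartheta+u_N(\vartheta,w)),\,w):w\in\D\}.
\]
Its complement in $\{|w|<1\}$ has two components. By connectedness, the inner one
lies in $\Phi_N(\Omega)$ and the outer one in $\Phi_N(E)$. Hence
$\partial\Omega=\Lambda$ is smooth.

Finally, $F_N$ maps $D_{N,\vartheta}$ into the part of $D_{N+1,2\vartheta}$ where
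$|w|\le2a_N$. So the discs $\Phi_n^{-1}(D_{n,2^{n-N}\vartheta})$, $n\ge N$, are
nested, and consecutive ones are separated by annuli whose moduli tend to
infinity. Their union is biholomorphic to $\C$, so every leaf is entire. By Lemma
\ref{LEM:FB} and Theorem A, $\partial\Omega$ is nowhere real analytic.
\end{proof}

\subsection{Basins of holomorphic automorphisms.}

By a \emph{horseshoe} we mean a transitive, locally maximal, hyperbolic Cantor
set of saddle type. The automorphism below need not be polynomial.

\begin{corollary}
Let $\Omega$ be the basin of an attracting fixed point of a holomorphic
automorphism of $\C^2$. If $\partial\Omega$ contains a horseshoe, then $\Omega$
does not have real analytic boundary.
\end{corollary}

\begin{proof}
By \cite{RR}, $\Omega$ is a Fatou--Bieberbach domain. It is Runge, being an
increasing union of images of a ball under automorphisms. Suppose
$M=\partial\Omega$ is real analytic, and let $x$ belong to the horseshoe. The
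stable manifold $W^s(x)$ is an entire curve disjoint from $\Omega$. It cannot
have an isolated intersection with a plaque of $M$, because the intersection
would persist when the plaque is translated slightly into $\Omega$. So $W^s(x)$
lies in the leaf through $x$, and this leaf is entire.

The horseshoe meets every neighborhood of $x$ in $W^u_{\rm loc}(x)$ in a set of
positive Hausdorff dimension. The holonomy of the Levi foliation is smooth, so it
carries this set to one of positive dimension in a transverse complex line. Thus
the entire leaves have positive capacity at $x$, contradicting Theorem A.
\end{proof}

\end{document}
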